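# Gravitational Waves from $\mathbb{Z}_3$ Restoration in a Model of Semi-Annihilating Scalar Dark Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $\mathbb{Z}_3$ model with an inert doublet and a complex singlet, dominant semi-annihilation has so far come with gravitational-wave (GW) signals far below the reach of planned detectors. We show that the same model has a weakly coupled region with a signal visible to LISA. A negative singlet–doublet coupling breaks $\mathbb{Z}_3$ at high temperature, and the cubic singlet coupling turns its restoration into a supercooled first-order transition. No Higgs portal is needed. We treat the vacuum structure, nucleation and freeze-out analytically. For a dark matter mass of 350 GeV, semi-annihilation gives the whole relic density, and the direct-detection cross section lies below the 4.2 tonne-year LZ limit. The transition has $\alpha=0.2$–$0.6$ and $\beta/H_*=100$–$200$, with a peak amplitude up to $h^2\Omega_{\rm GW}\approx10^{-11}$. The result requires a tuned cubic coupling and an initial state without $\mathbb{Z}_3$ domain walls.

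## 1 Introduction

Direct detection has removed most of the parameter space in which scalar dark matter (DM) annihilates through the Higgs portal. Semi-annihilation [1] avoids this problem, because the couplings that set the abundance need not mediate scattering on nuclei. A simple realisation contains an inert doublet and a complex singlet charged under $\mathbb{Z}_3$ [2].

Benincasa, Hryczuk, Kannike and Laletin [3] studied the phase transitions of this model. Their points with dominant semi-annihilation had weak transitions, with GW signals orders of magnitude below all projected sensitivities. Their general scan with the full relic density gave one point clearly above the LISA curve, and its stronger signals came with smaller semi-annihilation fractions. A sizable detectable region appeared only for underabundant DM.

The LZ limit has since become stronger [4], and related models face the same conflict. A singlet can drive a two-step electroweak (EW) transition [5], but only with a large Higgs portal. For an inert doublet with a real singlet, LZ excludes the region where it does so [6]. A recent $\mathbb{Z}_3$ model keeps the strong transition by adding a fermion to serve as DM [7]. Another option is to break $\mathbb{Z}_3$ in the vacuum and use pseudo-Goldstone DM [8].

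A different thermal history is possible, since negative quartic couplings can break a symmetry at high temperature [9]. This has been used to avoid domain walls [10]. The closest application to ours is Ref. [11], where a $\mathbb{Z}_2$ DM field returns to the origin in a second-order transition and the GWs come from domain walls. In Ref. [12], hypercharge is restored in a strong first-order transition, with the DM as a spectator and with couplings that become non-perturbative near 1 TeV.

The aim of this paper is to show that the model of Ref. [3], with no additional fields, can have all of the following at once:

- the full relic density, with a semi-annihilation fraction above 0.999;
- a scattering cross section below the limit of Ref. [4];
- a LISA signal-to-noise ratio (SNR) above 20, and above 50 at the strongest benchmark;
- quartic couplings no larger than 0.6.

The new element is a first-order $\mathbb{Z}_3$-restoring transition of the DM field itself, which takes place before EW symmetry breaking. We work at one loop in an expansion around the spinodal point. All numbers are evaluations of the displayed formulae; no scan or simulation is used.

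Section 2 defines the model and Section 3 checks the constraints. The relic density is obtained in Section 4 and the phase transition in Section 5. Section 6 evaluates the benchmarks, Section 7 gives the signals and Section 8 concludes. The appendices cover the thermal function (A), the stability of the tunnelling path (B) and thermalisation after the transition (C).

## 2 $\mathbb{Z}_3$ dark matter model

### 2.1 Scalar potential and parametrisation

The doublet $H_2$ and the singlet $S$ carry unit $\mathbb{Z}_3$ charge, and the Higgs doublet $H_1$ is neutral. In the notation of Refs. [2,3],

$$
\begin{aligned}
V={}&\mu_1^2|H_1|^2+\lambda_1|H_1|^4+\mu_2^2|H_2|^2+\lambda_2|H_2|^4+\mu_S^2|S|^2+\lambda_S|S|^4\\
&+\lambda_{S1}|S|^2|H_1|^2+\lambda_{S2}|S|^2|H_2|^2+\lambda_3|H_1|^2|H_2|^2+\lambda_4|H_1^\dagger H_2|^2\\
&+\tfrac12\left(\mu_S''S^3+\lambda_{S12}S^2H_1^\dagger H_2+\mu_{SH}S^\dagger H_1^\dagger H_2+\text{h.c.}\right).
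\end{aligned}\tag{2.1}
$$

We choose

$$
\lambda_S=\lambda,\quad \lambda_{S2}=-6\lambda,\quad \lambda_{S1}=\lambda_3=\lambda_4=0,\quad
\mu_S''=-\frac{4\sqrt2}{3}\lambda s_0,\quad \mu_{SH}=-\frac{\lambda_{S12}s_0}{\sqrt2}.\tag{2.2}
$$

The relation for $\mu_S''$ defines the scale $s_0$. The relation for $\mu_{SH}$ is a convenience that removes doublet mixing in the false vacuum.

Write $\mu_S^2=(1+\epsilon_0)\lambda s_0^2$. Along $S=s/\sqrt2$ with $s=us_0$,

$$
\frac{dV}{ds}=\lambda s_0^3\,u\left[(u-1)^2+\epsilon_0\right].\tag{2.3}
$$

At the spinodal point $\epsilon_0=0$, the potential has a flat inflection at $u=1$, a height $\lambda s_0^4/12$ above the origin. We take $|\epsilon_0|\le0.01$.

In the EW vacuum the neutral mass eigenstates are $x_1\simeq S+\theta H_2^0$ and $x_2\simeq H_2^0-\theta S$. The DM is $x_1$, with mass $M$. We set $M^2=\lambda s_0^2$ wherever the small difference is unimportant. With $R=M_{x_2}^2/M^2$ and $v=246$ GeV,

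$$
\theta=-\frac{\mu_{SH}v}{2\sqrt2\,(R-1)M^2}=\frac{\lambda_{S12}\,v}{4(R-1)\sqrt\lambda\,M}.\tag{2.4}
$$

Our benchmark is

$$
\lambda=0.015,\quad\lambda_2=0.6,\quad M=350\ \text{GeV},\quad M_{x_2}=(2+\delta)M,\quad\delta=0.015.\tag{2.5}
$$

It has $R=4.06$, $s_0=2.86$ TeV and $\mu_S''=-81$ GeV. Two parameters remain: $\theta$ sets the abundance and $\epsilon_0$ sets the transition temperature.

### 2.2 Potential for phase transitions

Let $t=T/M$. For vanishing doublet backgrounds, the masses of $H_2$, of the radial singlet mode and of the angular mode $\chi$ are

$$
\frac{m_2^2}{M^2}=R-3u^2+c_2t^2,\qquad \frac{m_s^2}{M^2}=1-4u+3u^2,\qquad \frac{m_\chi^2}{M^2}=1+4u+u^2.\tag{2.6}
$$

The doublet thermal mass is resummed as in Refs. [3,13], with

$$c_2=\frac{g_1^2+3g_2^2}{16}+\frac{6\lambda_2+\lambda_{S2}}{12}=0.38 .$$

Each real mode adds $(T^2/24)\,I(m^2/T^2)\,\partial_sm^2$ to $\partial_sV$, where

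$$
I(y)=\frac{6\sqrt y}{\pi^2}\sum_{n\ge1}\frac{K_1(n\sqrt y)}{n},\qquad I(0)=1.\tag{2.7}
$$

The radial mode is light on the critical bubble. Its non-zero Matsubara modes give $I=1$, and its zero mode is the tunnelling field, whose fluctuations belong to the rate prefactor. Summing the four doublet modes and the two singlet modes gives

$$
\partial_sV_{\rm eff}=\lambda s_0^3\,u\left[(u-1)^2+\epsilon_0-\lambda F_0(u)-\lambda F(u,t)\right],\tag{2.8}
$$

$$
F=\frac{t^2}{12}\left[12I(y_2)-\Big(3-\frac2u\Big)-\Big(1+\frac2u\Big)I(y_\chi)\right],\qquad y_i=\frac{m_i^2}{T^2}.\tag{2.9}
$$

Here $F_0$ is the temperature-independent Coleman–Weinberg term. We do not expand in $m_2/T$ or $m_\chi/T$.

## 3 Constraints

### 3.1 Perturbativity and unitarity

The largest eigenvalue of the scalar scattering matrix is about $6\lambda_2=3.6$, far below the bound $8\pi$. All quartic couplings involving $S$ are below 0.1 in magnitude.

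### 3.2 Boundedness from below and globality of the electroweak vacuum

One inequality establishes both properties for all field directions at tree level. Put

$$S=us_0e^{i\phi}/\sqrt2,\qquad |H_1|^2=s_0^2p^2/2,\qquad |H_2|^2=s_0^2q^2/2,$$

and define $p_0=v/s_0$, $d=p^2-p_0^2$, $c=1-\cos3\phi$ and $\ell=|\lambda_{S12}|/\lambda$. We assume $\ell\le1.2$, which Section 4 confirms.

Let $\mathcal V=(V-V_{\rm EW})/\lambda s_0^4$ and $R'=\mu_2^2/\lambda s_0^2$. Using $\lambda_1/4\lambda>2$ and $|H_1^\dagger H_2|\le|H_1||H_2|$,

$$
\mathcal V\ge\frac{1+\epsilon_0}{2}u^2-\frac23u^3(1-c)+\frac{u^4}{4}+2d^2+\frac{R'-3u^2}{2}q^2+10q^4-Xpq,\tag{3.1}
$$

where $X^2=\ell^2u^2[(u-1)^2+2uc]/16$. The mixing term obeys

$$
Xpq\le\frac{X^2}{4}+p^2q^2\le\frac{X^2}{4}+p_0^2q^2+2d^2+\frac{q^4}{8}.\tag{3.2}
$$

The terms proportional to $c$ then add up to $(2/3-\ell^2/32)u^3c\ge0$ and can be dropped.

Since $R'-2p_0^2>4$, the terms in $q$ are at least $-(3u^2-4)_+^2/158$, where $(z)_+=\max(z,0)$. The identity $4u(u-1)-(3u^2-4)=(u-2)^2$ gives $(3u^2-4)_+\le4u|u-1|$. Finally, $\ell^2/64+16/158<1/8$. With $w=u-1$ we obtain

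$$
\mathcal V\ge u^2\left[\frac{\epsilon_0}{2}+\frac1{12}-\frac w6+\frac{w^2}{8}\right]\ge u^2\left(\frac{\epsilon_0}{2}+\frac1{36}\right).\tag{3.3}
$$

This is positive for $u>0$. At $u=0$ the potential is a sum of non-negative terms that vanishes only in the EW vacuum. That vacuum is therefore the global minimum.

### 3.3 Collider and electroweak precision constraints

The charged and neutral doublet states have mass 705 GeV and are degenerate up to $O(\theta^2)$. The oblique parameters are therefore $O(\theta^2)$. The rate $h\to\gamma\gamma$ has its Standard Model value because $\lambda_3=0$. All new states are too heavy for LEP and for invisible Higgs decays.

## 4 Relic density

The abundance is set by the resonant semi-annihilation $x_1x_1\to x_2^*\to x_1^*h,\ x_1^*Z$. Such resonances are known from Refs. [3,14].

The potential contains $\tfrac12 g\,x_1^2x_2$, and Eqs. (2.2) and (2.4) give

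$$
g=\frac{\lambda_{S12}v}{\sqrt2}-3\mu_S''\theta=2\sqrt2\,(R+1)\sqrt\lambda\,M\theta.\tag{4.1}
$$

The widths of $x_2$ are

$$
\begin{aligned}
\Gamma_{x_1^*x_1^*}&=\frac{g^2\sqrt{1-4/R}}{32\pi M_{x_2}}=0.647\,\theta^2\ \text{GeV},\\
\Gamma_{x_1h}+\Gamma_{x_1Z}&=\frac{\theta^2M_{x_2}^3}{16\pi v^2}\left[(1-R^{-1})^2\beta_h+\beta_Z^3\right]=90\,\theta^2\ \text{GeV},
\end{aligned}\tag{4.2}
$$

with two-body phase-space factors $\beta_h=0.70$ and $\beta_Z=0.73$. The resonance is narrow, and its effective rate is $\Gamma=\Gamma_{x_1^*x_1^*}{\rm BR}(x_1h,x_1Z)=0.642\,\theta^2$ GeV.

Each event removes one dark particle. For $n=n_{x_1}+n_{x_1^*}$,

$$
\dot n+3Hn=-2\Gamma\,n_{x_2}^{\rm eq}\left[\frac{n^2}{n_{\rm eq}^2}-\frac{n}{n_{\rm eq}}\right].\tag{4.3}
$$

In terms of the yield $Y$ and $x=M/T$, this reads $Y'=-aY(Y-Y_{\rm eq})$, with

$$
a=a_0\frac{e^{-\delta x}}{\sqrt x},\qquad a_0=\sqrt{\frac{\pi g_*}{45}}\,\frac{M_{\rm Pl}\Gamma}{2M^2}\,(2\pi\sqrt R)^{3/2}=3.45\times10^{15}\,\theta^2.\tag{4.4}
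$$

We used $g_*=82$, for which $Y_{\rm eq}=3.53\times10^{-3}x^{3/2}e^{-x}$.

The equation is linear in $1/Y$, so

$$
\frac1{Y_\infty}=\int dx\,a(x)\,e^{-\int_x^\infty aY_{\rm eq}dx'}\simeq a_0\sqrt{\frac\pi\delta}\ {\rm erfc}\sqrt{\delta x_f}.\tag{4.5}
$$

In the last step the exponential is replaced by a step at $x_f$, defined by $\int_{x_f}^\infty aY_{\rm eq}\,dx=e^{-\gamma_E}$. This choice removes the leading error, and the remainder is below 1%.

The observed $\Omega h^2=0.120$ [15] requires $1/Y_\infty=8.0\times10^{11}$. This gives $x_f=23.4$ and $a_0=1.38\times10^{11}$. The first relativistic correction multiplies $a$ by $1-57/(16x)$ and lowers the integral by 7%. Hence

$$
\theta^2=4.3\times10^{-5},\qquad\lambda_{S12}=0.014,\qquad\mu_{SH}=-28\ \text{GeV}.\tag{4.6}
$$

Pair annihilation proceeds through the induced portal $2\theta^2(R-1)M^2/v^2=5\times10^{-4}$ and gives $\sigma v\sim10^{-13}\,{\rm GeV}^{-2}$. The resonant channel gives about $2\times10^{-9}\,{\rm GeV}^{-2}$. The semi-annihilation fraction therefore exceeds 0.999.

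Early kinetic decoupling can matter in this model [3,16], so we estimate its effect. A Weyl fermion with $Z$ charge $q_f$ and momentum $k$ scatters on $x_1$ with transport cross section $\sigma_T=(2\theta^2/v^2)^2q_f^2k^2/3\pi$. Summing over the light fermions and antifermions, $\sum q_f^2=7.3$, the temperature relaxes at the rate

$$
\gamma=\frac{2}{3MT}\sum_f\int\!\frac{d^3k}{(2\pi)^3}f(1-f)k^2\sigma_T=\frac{74\,\theta^4T^6}{v^4M}.\tag{4.7}
$$

For Eq. (4.6) this gives $\gamma/H=13\,(100/x)^4$. Recoil and the $Z$ propagator roughly halve the value at $x=100$. Kinetic equilibrium thus holds until about $x=100$, and we bracket the later evolution.

- **Largest late contribution.** The thermal cross section is proportional to $x^{3/2}e^{-\delta x}$, which peaks at $x=3/(2\delta)=100$. Holding it at this maximum for all later times raises Eq. (4.5) by 18%.
- **Smallest late contribution.** Dropping $x>100$ altogether lowers Eq. (4.5) by 21%.
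- **Self-heating.** Each event releases a kinetic energy $0.23M$, so $\Delta T/T\simeq0.15\,x^2aYH/\gamma$. At $\theta^2=6\times10^{-5}$ this is about 0.1 at $x=50$ and 0.5 at $x=100$. It lowers the integral by a further 10% or so.

The observed abundance is therefore reached within

$$
3.6\times10^{-5}\lesssim\theta^2\lesssim6\times10^{-5}.\tag{4.8}
$$

Throughout this range $\ell<1.2$.

## 5 Phase transition and gravitational waves

### 5.1 Thermal history

At leading order the singlet thermal mass is $c_ST^2$, with

$$c_S=\frac{2\lambda_S+\lambda_{S1}+\lambda_{S2}}{6}=-\frac{2\lambda}{3}.$$

Resummation preserves the sign: as $t\to\infty$, the bracket in Eq. (2.9) tends to $12I(c_2)-4=3.0$. Thus $\mathbb{Z}_3$ is broken at high temperature.

The Markov chain scans of Ref. [3] fixed $\lambda_S=\lambda_2=\pi$. Their two semi-annihilation scans had $c_S=\pi/3$, and in their general scan boundedness from below forces $c_S>\lambda_{S1}/6$. They therefore did not probe this regime.

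**We assume that the observable Universe starts in one of the three broken minima, without domain walls.** Non-restoration makes this consistent, because no symmetry-breaking transition then occurs on cooling [10]. A tachyonic curvature coupling during inflation is one way to prepare such a state, but we do not model reheating. The assumption matters: walls would seed the transition [17] and prevent the supercooling.

### 5.2 Nucleation

Near the spinodal point we may evaluate $F_0$ and $F$ at $u=1$. The error is assessed in Section 6. With $\epsilon=\epsilon_0-\lambda F_0(1)$,

$$
\partial_sV_{\rm eff}=\lambda s_0^3\,u\left[(u-1)^2-\eta^2\right],\qquad \eta^2=\frac{\lambda t^2P(t)}{12}-\epsilon,\tag{5.1}
$$

where $P=12I(y_2)-1-3I(y_\chi)$, $y_2=1.06/t^2+c_2$ and $y_\chi=6/t^2$.

The broken phase sits at $u=1+\eta$. It is degenerate with the origin at $\eta=1/3$, which gives $T_c\approx5M$. On further cooling the barrier shrinks while the energy difference approaches $M^4/12\lambda$.

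For $\varphi=s_0(1+\eta)-s$ the potential is $m^2\varphi^2/2-A\varphi^3/3+\lambda\varphi^4/4$, with

$$m^2=2\eta(1+\eta)M^2,\qquad A=\lambda s_0(1+3\eta).$$

Its $O(3)$ bounce action is given to 2% by the fit of Ref. [18]:

$$
S_3=43.65\,\frac{m^3}{A^2}f(\xi),\qquad f=1+\frac\xi4\left[1+\frac{2.4}{1-\xi}+\frac{0.26}{(1-\xi)^2}\right],\qquad\xi=\frac{9\lambda m^2}{2A^2}.\tag{5.2}
$$

Substituting $m$ and $A$,

$$
B\equiv\frac{S_3}{T}=\frac{123.5}{\lambda t}\,\eta^{3/2}G(\eta),\qquad G=\frac{(1+\eta)^{3/2}}{(1+3\eta)^2}\,f\!\left(\frac{9\eta(1+\eta)}{(1+3\eta)^2}\right).\tag{5.3}
$$

The function $G$ is increasing. It equals $1.158,\ 1.180,\ 1.203,\ 1.228$ at $\eta=0.040,\ 0.045,\ 0.050,\ 0.055$.

The false-vacuum fraction falls to $1/e$ when $8\pi T^4(B/2\pi)^{3/2}e^{-B}=\beta^4$. For the benchmarks this gives $B=127$–$131$, and we use $B_*=130$. A choice of $t_*$ then fixes $\eta_*$ through Eq. (5.3) and $\epsilon$ through Eq. (5.1). Trading $\epsilon$ for $t_*$ removes the scheme-dependent constant $F_0(1)$ from the predictions.

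To differentiate Eq. (5.3), define

$$
D(y;c)=2\left[I(y)-(y-c)I'(y)\right],\qquad N=12D(y_2;c_2)-2-3D(y_\chi;0).\tag{5.4}
$$

Then $d\eta^2/d\ln t=\lambda t^2N/12$, and

$$
\frac{\beta}{H_*}=B_*\left[\frac{\nu\lambda t_*^2N}{24\,\eta_*^2}-1\right],\qquad\nu=\frac32+\frac{d\ln G}{d\ln\eta}.\tag{5.5}
$$

We must also exclude an earlier transition. Suppose that $N(t)>16\eta_*^2/\lambda t_*^2$ for all $t\ge t_*$. Integrating $d\eta^2/d\ln t$ gives

$$
\frac{\eta^2}{\eta_*^2}>1+\frac23\left(\frac{t^2}{t_*^2}-1\right)\ge\left(\frac t{t_*}\right)^{4/3}.\tag{5.6}
$$

Equation (5.3) then implies $B>B_*$ for all $t_*<t<T_c/M$. Appendix A shows that $N>4.4$ for $t\ge0.7$. The benchmarks need at most $N>4.31$.

### 5.3 Strength and wall dynamics

The released energy is the tree-level value $M^4/12\lambda$, up to loop corrections at the percent level. With $g_*=110$,

$$
\alpha=\frac{5}{2\pi^2g_*\lambda\,t_*^4}.\tag{5.7}
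$$

The transition is strong because $\lambda$ is small. The tunnelling path stays on the singlet axis (Appendix B), and EW symmetry is unbroken on both sides of the wall.

The leading pressure on a relativistic wall is $\sum_i\Delta m_i^2T^2I(y_i)/24$ [19]. Its ratio to the driving pressure is at most $\lambda t_*^2[12I(y_2)+1]/2\le0.03$. No gauge boson gains mass, so the walls become ultrarelativistic.

Their energy returns to the plasma well within a Hubble time (Appendix C). The dark sector is then back in equilibrium long before freeze-out at $T\approx15$ GeV, as Section 4 requires. Up to small corrections, the plasma reheats to $T_{\rm rh}=T_*(1+\alpha)^{1/4}$.

## 6 Benchmark points

Table 1 evaluates Section 5 for the parameters (2.5).

| $t_*$ | 0.7 | 0.8 | 0.9 |
|---|---|---|---|
| $T_*$ / GeV | 245 | 280 | 315 |
| $I(y_2)$, $I(y_\chi)$ | 0.252, 0.048 | 0.291, 0.071 | 0.325, 0.095 |
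| $D(y_2;c_2)$, $D(y_\chi;0)$ | 0.798, 0.245 | 0.871, 0.332 | 0.928, 0.417 |
| $P$, $N$ | 1.89, 6.84 | 2.29, 7.46 | 2.61, 7.89 |
| $\eta_*$, $\nu$ | 0.0445, 1.67 | 0.0482, 1.69 | 0.0516, 1.71 |
| $10^4\,\epsilon$ | −8.2 | −4.9 | −0.2 |
| $\alpha$ | 0.64 | 0.37 | 0.23 |
| $\beta/H_*$ | 100 | 152 | 202 |

*Table 1: Transition parameters. All three points share the DM properties of Section 4.*

The range of $\epsilon$ corresponds to a relative width of $4\times10^{-4}$ in $\mu_S''$. This tuning comes in addition to the resonance condition on $M_{x_2}$. The equalities in Eq. (2.2) are not further requirements, since the inequalities we use are strict and survive small deformations.

The main uncertainty is in $\beta/H_*$. It has three sources.

1. **Field dependence of the loop terms.** The part of $F+F_0$ linear in $u-1$ moves the inflection point by less than 1%. The quadratic part multiplies $(u-1)^2$ by $\zeta=1-\lambda(F+F_0)_{uu}/2$, where
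$$(F+F_0)_{uu}\simeq\frac{36I''(y_2)}{t^2}-6I'(y_2)+\frac{t^2}{3}+\frac{27}{\pi^2(R-3)}=5.4\text{–}6.4 .$$
Hence $\zeta\approx0.96$. At fixed action $\eta_*^2$ scales as $\zeta^{5/3}$, which raises $\beta/H_*$ by about 15%.

2. **Resummation.** The value $c_2=0.38$ overestimates the self-interaction of a doublet with $m_2>T$. Keeping only the gauge part, $c_2=0.09$, gives $\beta/H_*=134$ and $201$ at $t_*=0.7$ and $0.8$.

3. **Rate prefactor.** A shift of $B_*$ by $\pm5$ changes $\beta/H_*$ by about $\mp7$.

Together these could raise $\beta/H_*$ by a factor of about 1.5. We test the signal against that factor below.

## 7 Signals

### 7.1 Direct detection

Scattering is dominated by $Z$ exchange. With the DM–nucleon reduced mass $\mu_n$, and normalised per nucleon of a xenon target,

$$
\sigma_{\rm SI}=\frac{G_F^2\mu_n^2}{2\pi}\,\theta^4\left[\frac{A_{\rm Xe}-Z_{\rm Xe}-(1-4s_W^2)Z_{\rm Xe}}{A_{\rm Xe}}\right]^2=2.4\times10^{-39}\,\theta^4\ {\rm cm}^2.\tag{7.1}
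$$

Higgs exchange adds less than 1%. The central value (4.6) gives $4.4\times10^{-48}\,{\rm cm}^2$, and the range (4.8) gives $(3$–$9)\times10^{-48}\,{\rm cm}^2$.

At high mass the LZ limit [4] is approximately $3\times10^{-47}\,{\rm cm}^2\,(M/{\rm TeV})$ [20], or $1.05\times10^{-47}\,{\rm cm}^2$ at 350 GeV. The benchmark is allowed and lies within a factor of four of the limit.

Halo velocities are too small to reach the resonance. The present-day cross section is $\sigma v\approx4\times10^{-29}\,{\rm cm^3/s}$, far below indirect-detection limits.

### 7.2 Gravitational waves

The wall energy is transferred to the plasma on a time scale comparable to $1/\beta$ (Appendix C). We therefore evaluate both the wall and the sound-wave templates of Ref. [21]. For $g_*=110$ the redshift factors are $\mathcal F=1.59\times10^{-5}$ and $H_{*,0}=1.68\times10^{-5}\,{\rm Hz}\,(T_{\rm rh}/100\,{\rm GeV})$.

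For walls, with $K=0.97\alpha/(1+\alpha)$,

$$
h^2\Omega=\frac{h^2\Omega_p}{\cosh^4[0.6\ln(f/f_p)]},\qquad h^2\Omega_p=0.05\,\mathcal FK^2\frac{H_*^2}{\beta^2},\qquad f_p=0.11\,H_{*,0}\frac{\beta}{H_*}.\tag{7.2}
$$

For sound waves, $K=0.6\kappa\alpha/(1+\alpha)$ with $\kappa=\alpha/(0.73+0.083\sqrt\alpha+\alpha)$ [22]. With $L=(8\pi)^{1/3}H_*/\beta$,

$$
h^2\Omega\propto\frac{f^3}{[1+(f/f_1)^2][1+(f/f_2)^4]},\qquad h^2\Omega(f_2)=\frac{0.0605\,\mathcal FK^2L^2}{\sqrt{3K/4}},\tag{7.3}
$$

where $f_1=0.2H_{*,0}/L$ and $f_2=1.18H_{*,0}/L$.

We use ${\rm SNR}^2=\mathcal T\int df\,(\Omega/\Omega_n)^2$ with $\Omega_n=4\pi^2f^3S_n/3H_0^2$ [23]. As in Ref. [3], we take $\mathcal T=4$ yr and a threshold of 10, and we do not include foregrounds. The LISA noise $S_n$ of Ref. [24] gives $h^2\Omega_n=(1.32,\,1.05,\,0.98)\times10^{-11}$ at $(1.5,\,2,\,2.5)$ mHz. Keeping only this band yields the lower bound

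$$
{\rm SNR}\ge2.63\times10^{13}\min_{1.5\text{–}2.5\,{\rm mHz}}h^2\Omega(f).\tag{7.4}
$$

If a fraction $z$ of the energy stays in the walls, the added spectra give at least $z^2{\rm SNR}_{\rm w}+(1-z)^2{\rm SNR}_{\rm s}$. The minimum over $z$ is ${\rm SNR}_{\rm w}{\rm SNR}_{\rm s}/({\rm SNR}_{\rm w}+{\rm SNR}_{\rm s})$.

| $t_*$ | 0.7 | 0.8 | 0.9 |
|---|---|---|---|
| $T_{\rm rh}$ / GeV | 277 | 303 | 332 |
| Walls: $f_p$ / mHz | 0.51 | 0.85 | 1.24 |
| Walls: $h^2\Omega_p$ | $1.1\times10^{-11}$ | $2.4\times10^{-12}$ | $6.6\times10^{-13}$ |
| ${\rm SNR}_{\rm w}\ge$ | 60 | 28 | 12 |
| Sound: $f_2$ / mHz | 1.9 | 3.1 | 4.5 |
| Sound: $h^2\Omega(f_2)$ | $3.2\times10^{-11}$ | $5.0\times10^{-12}$ | $1.0\times10^{-12}$ |
| ${\rm SNR}_{\rm s}\ge$ | 540 | 110 | 14 |
| Least favourable mixture, SNR $\ge$ | 54 | 22 | 6 |

*Table 2: GW signals and single-band lower bounds on the LISA SNR.*

The first two points are detectable for any division of the energy. Multiplying $\beta/H_*$ by 1.5 lowers their bounds in the last row to 45 and 12, still above threshold. The third point passes this bound only if one source dominates.

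## 8 Conclusions

Dominant semi-annihilation does not imply a weak GW signal in the $\mathbb{Z}_3$ singlet–doublet model. When $2\lambda_S+\lambda_{S1}+\lambda_{S2}$ is sufficiently negative, the DM field has an expectation value at high temperature. The cubic coupling allowed by $\mathbb{Z}_3$ then holds it in that phase until $T\approx T_c/7$. This transition needs no Higgs portal, so it avoids the direct-detection conflict that affects singlet-driven EW transitions.

We gave explicit weakly coupled points with the full relic density, a semi-annihilation fraction above 0.999 and a cross section below the LZ limit. Their LISA SNR exceeds 20, and exceeds 50 at the strongest point. The semi-annihilating points of Ref. [3] lay orders of magnitude below detection.

The result has clear limits. It assumes a wall-free initial state, a cubic coupling tuned to a few parts in $10^4$, and a doublet mass close to $2M$. The tree-level vacuum bound is exact, while the transition is computed at one loop, and kinetic decoupling and thermalisation are estimated. We have shown that such a region exists and have not mapped its full extent. The benchmark predicts both a millihertz background and a nuclear recoil signal close to the present limit.

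## A Thermal function

For $y\lesssim4$,

$$
I(y)=1-\frac{3\sqrt y}{\pi}+\frac{3y}{4\pi^2}(4.9076-\ln y)+1.157\times10^{-3}y^2-1.3\times10^{-5}y^3+\dots\tag{A.1}
$$

For larger $y$, two terms of Eq. (2.7) suffice.

The derivative $I'(y)=-(3/\pi^2)\sum_nK_0(n\sqrt y)$ is increasing, so $I$ is convex. It follows that $\partial_yD=-2(y-c)I''\le0$. Both $D$ terms in Eq. (5.4) therefore increase with $t$, and $D(y_\chi;0)\le2$.

At $t=1.2$ one finds $D(y_2;c_2)=1.036$ and $D(y_\chi;0)=0.647$. Hence

$$
N\ge\begin{cases}12(0.798)-2-3(0.647)=5.63, & 0.7\le t\le1.2,\\ 12(1.036)-2-6=4.43, & t\ge1.2.\end{cases}\tag{A.2}
$$

## B Stability of the tunnelling path

Take $t\ge0.7$. Since $I\le1$ and $\epsilon>-9\times10^{-4}$, Eq. (5.1) gives $\eta\le t/8$.

For $0\le u\le1+\eta$, the diagonal entries of the doublet mass matrix obey

$$
\frac{m_1^2}{M^2}=0.37t^2-0.064>0.23t^2,\qquad \frac{m_2^2}{M^2}\ge1.06-0.75t+0.333t^2\ge\max(0.63,\,0.2t^2).\tag{B.1}
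$$

The off-diagonal entry has magnitude $b=\ell M^2u|u-1|/4$. For $\ell\le1.2$ these bounds give $b^2<0.1\,m_1^2m_2^2$. Both doublets therefore stay at the origin. The entry $b$ and its contribution to $F$ vanish at $u=1$. The angular singlet mode is stable because $m_\chi^2>0$.

At larger field values, $u^2>u_2^2=(R+c_2t^2)/3$, the doublet $H_2$ would condense. We minimise over it in the mean-field approximation, neglecting $b$. The bracket in Eq. (5.1) becomes

$$(u-1)^2-\eta^2-\rho(u^2-u_2^2),\qquad \rho=\frac{\lambda_{S2}^2}{4\lambda\lambda_2}=0.225 .$$

Its minimum over $u$ is

$$
\rho\left(u_2^2-\frac1{1-\rho}\right)-\eta^2\ge0.014+0.028t^2-\frac{t^2}{64}>0.\tag{B.2}
$$

The potential keeps rising, so there is no competing minimum in this direction.

## C Thermalisation after the transition

Runaway walls leave behind very energetic scalar quanta, which can thermalise slowly and alter the DM abundance [25]. Their characteristic energy is $E\simeq\Delta V/(s_0^2\beta)=M^2/12\beta\lesssim10^{15}$ GeV. Ref. [25] treats energy loss through a Yukawa coupling. Here the relevant process is the medium-induced splitting $S\to SH_2H_2^\dagger$, which we estimate in the harmonic approximation of Ref. [26].

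Let the doublet pair carry energy fractions $z_1,z_2$, and let $z_3=1-z_1-z_2$. The pair is a gauge-singlet dipole with transverse reduced mass $\mu=Ez_1z_2/(z_1+z_2)$ and potential $-i\hat qr^2/4$. The singlet moves freely relative to it, with reduced mass $\mu'=Ez_3(1-z_3)$.

The transverse propagator at zero separation is $\mathcal G=-\mu\mu'\omega/(4\pi^2\tau\sinh\omega\tau)$, where $\omega^2=i\hat q/2\mu$. Summing over the two doublet components,

$$
\Gamma_{\rm split}=\frac{2\lambda_{S2}^2}{4E^2}\int\frac{dz_1dz_2}{16\pi^2z_1z_2z_3}\;2\,{\rm Re}\!\int_0^\infty\! d\tau\,(\mathcal G-\mathcal G_{\hat q=0})=\frac{\ln2}{192\pi^3}\,\lambda_{S2}^2\sqrt{\frac{\hat q}{E}}.\tag{C.1}
$$

We used $\mu\mu'=E^2z_1z_2z_3$ and the integrals

$$\int_0^\infty dy\left(\frac1{y^2}-\frac1{y\sinh y}\right)=\ln2,\qquad\int dz_1dz_2\sqrt{\frac{z_1+z_2}{z_1z_2}}=\frac{2\pi}{3}.$$

Masses are negligible because $\sqrt{\hat qE}\gg M_{x_2}^2$.

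Omitting its Coulomb logarithm, which only increases the rate, $\hat q\simeq\tfrac34g_2^2Tm_D^2/4\pi\approx0.02\,T^3$, with $m_D$ the $SU(2)$ Debye mass. This gives $\Gamma_{\rm split}/H_*\approx150$ at $t_*=0.7$, and larger values at the other two points. Each splitting passes on average $3/5$ of the energy to doublets, which shower much faster through gauge interactions. The wall energy is thus thermalised in a small fraction of a Hubble time.
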